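\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\setlist[enumerate, 1]{label={\textup{(\roman*)}}}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{bigtheorem}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\hG}{\widehat{\mathcal G}}
\newcommand{\hH}{\widehat{\mathcal H}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
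\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fD}{\mathfrak D}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\mtrx}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Mat}{M}

\title[The 111 perceptive quaternion orders]{A short proof of the classification of perceptive quaternion orders and of their Jacobi formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11E12, 11E25, 11R52, 11R80}
\keywords{Quaternion order, perceptive suborder, four-square theorem, universal quadratic form}

\begin{document}

\begin{abstract}
A suborder of a definite quaternion order is perceptive if it meets every orbit of the group of elements of norm $1$. Dole\v{z}\'alek showed by a computer search that the maximal orders of class number $1$ contain $111$ perceptive suborders up to isomorphism, and he obtained ten formulas for the numbers of representations by their norm forms. We give a shorter proof. A local lemma reduces perceptivity to the size of a unit group. Starting from the same list of maximal orders, we then find the $111$ orders by hand, and we derive one formula that contains all ten.
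\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

By Lagrange's theorem, each positive integer $n$ is a sum of four squares, and by Jacobi's, it is such a sum in $8\sum_{4\nmid d\mid n}d$ ways. Hurwitz \cite{hurwitz} explained both facts with quaternions. The sum of four squares is the reduced norm on the Lipschitz order $\Z\oplus\Z\bi\oplus\Z\bj\oplus\Z\bk$. Adjoining $\frac12(1+\bi+\bj+\bk)$ gives a maximal order whose left ideals are all principal, and in it elements of given norm are easy to count. The count can be brought back to the Lipschitz order because every element of the larger order has a unit multiple in the smaller one.

Dole\v{z}\'alek \cite{dolezalek} made the last property into a definition. Let $\cG\subseteq\cH$ be orders in a totally definite quaternion algebra over a totally real field $K$, and let $\cH^1$ be the group of elements of reduced norm $1$ in $\cH$. Then $\cG$ is \emph{perceptive in $\cH$} if it meets every orbit $\cH^1\bx$ with $\bx\in\cH$, that is, if $\cH=\cH^1\cG$. The maximal orders of class number $1$ are known from the work of Kirschmer and Voight \cite{kirschmer-voight} and of Kirschmer and Lorch \cite{kirschmer-lorch}; there are $49$ of them. Dole\v{z}\'alek developed an algorithm that lists perceptive suborders, ran it in Magma on these $49$ orders, and removed isomorphic copies. He then sorted the output into ten kinds and proved a Jacobi formula for each, using factorization of quaternions, posets of conductors, and further properties read off from the computed orders.

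\bigskip

Our aim is to prove his theorem without this machinery. In Section~\ref{sec:local} we show that at each prime a perceptive suborder can have only one shape: it is an Eichler order if the algebra is split, and it contains a uniformizer if the algebra is ramified. An order of this shape is perceptive exactly when its group $\cG^1$ is as small as its index permits. In Section~\ref{sec:list} we decide when that happens by reducing $\cG^1$ modulo primes. In Section~\ref{sec:count} the Hermite normal form gives the number of representations for all the orders at once, the maximal ones included. Write $R$ for the ring of integers of $K$, and for a nonzero ideal $\fn$ of $R$ put
\[
    \psi(\fn):=\Nm(\fn)\prod_{\fp\mid\fn}\Bigl(1+\frac1{\Nm(\fp)}\Bigr).
\]
Theorems~\ref{thm:list} and~\ref{thm:formula} together say the following.

\begin{bigtheorem}
Up to isomorphism, exactly $111$ orders in totally definite quaternion algebras over totally real number fields are perceptive in a maximal order of class number $1$. Let $\cG$ be one of them, perceptive in $\cH$, let $\fn=[\cH:\cG]_R$, and let $\fD$ be the discriminant of the algebra. Then every totally positive $\alpha\in R$ is the reduced norm of exactly
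\begin{equation}\label{eq:main}
    r_{\cG}(\alpha)=\#\cH^1\sum_{\substack{\fa\fb=\alpha R\\ \fa+\fD=R}}\frac{\Nm(\fa)}{\psi\bigl(\fn/\gcd(\fn,\fb)\bigr)}
\end{equation}
elements of $\cG$, where $\fa,\fb$ run over integral ideals. In particular, the norm form of $\cG$ is universal.
\end{bigtheorem}

The ten formulas of \cite{dolezalek} are recovered from \eqref{eq:main} in Subsection~\ref{sub:compare}. The condition on the class number is left implicit in the statement given there, but it is the setting of that paper, and it is needed because every maximal order is perceptive in itself. As in \cite{dolezalek}, we fix one field $K$ in each isomorphism class and compare orders as $R$-algebras, so that Galois conjugates may count separately.

Our proof shares one input with the original: the list of $49$ maximal orders, which was itself found by computer. Beyond it we use textbook facts on quaternion orders, among them the mass formula, and the values $\zeta_K(-1)$ for the fifteen fields in the list. We use no result of \cite{dolezalek} and no table of non-maximal orders.

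Several of the ideas have earlier sources. Weighting each orbit by the size of its intersection with the suborder is the method of Hurwitz and Dole\v{z}\'alek, and our criterion extends \cite[Proposition~3.6]{dolezalek}, which treats a cyclic quotient $\cH/\cG$ of prime power index. Recognizing Eichler orders by an idempotent is due to Hijikata \cite{hijikata}, and the local orders that appear at ramified primes were studied by Hijikata, Pizer and Shemanske \cite{hps}. Letting global units act on cosets of local unit groups is the usual way to compare the ideal classes of two orders; see for instance Pacetti and Sirolli \cite{pacetti-sirolli}. Finally, representation numbers for a family of orders of class number $1$ were obtained through local ideal counts by Brzezinski \cite{brzezinski}.

\section{Preliminaries}
\label{sec:prelims}

We collect here the facts that we quote. All of them, apart from Theorem~\ref{thm:maximal}, belong to the general theory presented in \cite{voight}.

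\begin{convention}
From now on, $K$ is a totally real field of degree $d$ and discriminant $d_K$, with ring of integers $R$. Further, $\cA$ is a totally definite quaternion algebra over $K$ of discriminant $\fD$, and $\cH\subset\cA$ is a maximal $R$-order of class number $1$. We put $w:=\frac12\#\cH^1$. When a prime $\fp$ of $R$ is under discussion, $q$ denotes its norm and $v_\fp$ its valuation.
\end{convention}

\subsection{Orders, completions}

The algebra $\cA$ is a division algebra, determined by $K$ and $\fD$. The \emph{index} of a suborder $\cG\subseteq\cH$ is the ideal $\fn=[\cH:\cG]_R$, and $\cG$ has reduced discriminant $\fD\fn$. A lattice is determined by its completions, and these may be changed at will at finitely many primes \cite[Chapter~9]{voight}. We write $\hG:=\prod_\fp\cG_\fp$. An element of $\cG_\fp$ is invertible in $\cG_\fp$ if and only if its reduced norm is a unit, so $\hG\cap\hH^\times=\hG^\times$.

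If $\fp\nmid\fD$, then $\cH_\fp\simeq\Mat_2(R_\fp)$, and any two such isomorphisms differ by conjugation by a unit. If $\fp\mid\fD$, then $v_\fp\circ\nrd$ is a valuation on the division algebra $\cA_\fp$, with valuation ring $\cH_\fp$. Its maximal ideal $P$ satisfies $P^2=\fp\cH_\fp$, and $\cH_\fp/P$ is a field with $q^2$ elements \cite[Section~13.3]{voight}. A \emph{uniformizer} is an element of $P\setminus P^2$.

\subsection{Maximal orders of class number one}

Every left ideal of $\cH$ is principal, and every maximal order of $\cA$ is conjugate to $\cH$ \cite[Section~17.4]{voight}. The field $K$ has narrow class number $1$ \cite[Remark~6.3]{kirschmer-lorch}, so its totally positive units are squares. Hence $[\cH^\times:R^\times]=w$, and Eichler's mass formula \cite[Theorem~26.1.5]{voight} reads
\begin{equation}\label{eq:mass}
    w\prod_{\fp\mid\fD}(\Nm(\fp)-1)=m_K,\qquad\text{where}\quad m_K:=\frac{2^{d-1}}{|\zeta_K(-1)|}=\frac{(2\pi)^{2d}}{2\,d_K^{3/2}\,\zeta_K(2)}.
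\end{equation}

\begin{thm}[{\cite[Table~8.2, entries of level $1$]{kirschmer-voight}}; see also \cite{kirschmer-lorch}]
\label{thm:maximal}
The pairs $(K,\fD)$ for which the maximal orders have class number $1$ are the $49$ pairs in Table~\ref{tab:maximal}.
\end{thm}

\begin{table}[ht]
\[
\begin{array}{r|l|r|l}
d_K & \text{defining polynomial} & m_K & \Nm(\fD)\\ \hline
1 & X & 12 & 2,\ 3,\ 5,\ 7,\ 13\\
5 & X^2-X-1 & 60 & 1,\ 20,\ 44_2\\
8 & X^2-2 & 24 & 1,\ 14_2,\ 18,\ 50\\
13 & X^2-X-3 & 12 & 1,\ 12_2\\
17 & X^2-X-4 & 6 & 1\\
49 & X^3-X^2-2X+1 & 84 & 7,\ 8,\ 13_3,\ 29_3,\ 43_3\\
81 & X^3-3X-1 & 36 & 3,\ 19_3,\ 37_3\\
148 & X^3-X^2-3X+1 & 12 & 2,\ 5,\ 13\\
169 & X^3-X^2-4X-1 & 12 & 5_3,\ 13\\
316 & X^3-X^2-4X+2 & 3 & 2\\
321 & X^3-X^2-4X+1 & 4 & 3\\
725 & X^4-X^3-3X^2+X+1 & 60 & 1\\
1957 & X^4-4X^2-X+1 & 12 & 1\\
2777 & X^4-X^3-4X^2+X+2 & 6 & 1\\
24217 & X^5-5X^3-X^2+3X+1 & 12 & 5
\end{array}
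\]
\caption{The maximal orders of class number $1$. A subscript is the number of Galois conjugate ideals $\fD$ of that norm.}
\label{tab:maximal}
\end{table}

The column $m_K$ records the known values of $\zeta_K(-1)$. Since $m_K$ is an integer by \eqref{eq:mass}, an estimate of $\zeta_K(2)$ to within half a percent is enough to confirm each entry. Each polynomial has discriminant $d_K$, so its factorization modulo a rational prime gives the splitting of that prime in $K$.

For $d_K=316$ and $321$ there are two primes of the listed norm, and $\fD$ is the one ramified over $\Q$. (At the other one the completion is $\Q_2$, respectively $\Q_3$. The algebra ramified there thus contains a root of unity of order $4$, respectively $3$, whereas class number $1$ would force $w=3$, respectively $w=2$.)

\section{A criterion for perceptivity}
\label{sec:local}

In this section we separate perceptivity into a local condition and a condition on units.

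\subsection{The local condition}

\begin{defn}
\label{def:standard}
For a prime $\fp$ and $e\geq0$, define suborders $\cE_e\subseteq\cH_\fp$ as follows.
\begin{enumerate}
\item If $\fp\nmid\fD$, choose an identification $\cH_\fp=\Mat_2(R_\fp)$, and let $\cE_e$ consist of the matrices whose lower left entry is divisible by $\fp^e$.
\item If $\fp\mid\fD$, choose a uniformizer $\Pi$, and let $\cE_e:=R_\fp[\Pi]+P^e$.
\end{enumerate}
An order obtained in this way, for some choice and some $e$, is called \emph{standard}. A suborder of $\cH$ is \emph{standard} if all its completions are.
\end{defn}

In case (ii), $\Pi$ satisfies an Eisenstein quadratic equation, so $S:=R_\fp[\Pi]$ is a discrete valuation ring with prime element $\Pi$. Take $\omega\in\cH_\fp$ whose residue modulo $P$ is not in $R/\fp$. Then $1,\omega,\Pi,\omega\Pi$ is a basis of $\cH_\fp/\fp\cH_\fp$, and therefore
\begin{equation}\label{eq:basis}
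    \cH_\fp=S\oplus\omega S,\qquad \cE_e=S\oplus\omega S\Pi^e.
\end{equation}
So in both cases $\cE_e$ has index $\fp^e$, and $\cH$ has standard suborders of every index. In both cases we also have
\begin{equation}\label{eq:units}
    [\cH_\fp^\times:\cE_e^\times]=\psi(\fp^e).
\end{equation}
Indeed, let $e\geq1$. In case (i), $\cH_\fp^\times$ acts transitively on the $q^e+q^{e-1}$ points of $\mathbb P^1(R/\fp^e)$, and $\cE_e^\times$ is the stabilizer of a point. In case (ii), both groups contain $1+P^e$, and the local rings $\cH_\fp/P^e$ and $\cE_e/P^e$ have $q^{2e}(1-q^{-2})$ and $q^e(1-q^{-1})$ units.

\begin{lemma}
\label{lem:local}
A suborder $\cG_\fp\subseteq\cH_\fp$ satisfies $\cH_\fp=\cH_\fp^\times\cG_\fp$ if and only if it is standard.
\end{lemma}
\begin{proof}
Multiplying on the left by a unit, we can turn any nonzero element of $\cH_\fp$ into an upper triangular matrix in case (i), and into a power of $\Pi$ in case (ii). These lie in every $\cE_e$. Conversely, suppose that $\cH_\fp=\cH_\fp^\times\cG_\fp$.

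If $\fp\mid\fD$, then $\cG_\fp$ contains a uniformizer $\Pi$. It is then a right $S$-submodule of finite index in $S\oplus\omega S$ that contains $S$, so it is one of the $\cE_e$ by \eqref{eq:basis}.

If $\fp\nmid\fD$, let $B$ be the image of $\cG_\fp$ in $\Mat_2(R/\fp)$. Left multiplication by a unit does not change the kernel of a matrix, so every line in $(R/\fp)^2$ is the kernel of an element of $B$. The two coordinate axes give nonzero elements $\mtrx{0&a\\0&b}$ and $\mtrx{c&0\\f&0}$ of $B$. If both have trace zero, then their product has trace $af\neq0$. Hence $\cG_\fp$ contains a matrix $\bz$ whose determinant is divisible by $\fp$ and whose trace is not. By Hensel's lemma, $\bz$ has eigenvalues $\lambda,\mu\in R_\fp$ with $\lambda-\mu$ a unit, and $(\bz-\mu)/(\lambda-\mu)$ is an idempotent of rank one in $\cG_\fp$. In a suitable basis of $R_\fp^2$ it equals $\mtrx{1&0\\0&0}$, and then
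\[
    \cG_\fp=\begin{pmatrix}R_\fp&\fp^sR_\fp\\ \fp^tR_\fp&R_\fp\end{pmatrix}\qquad\text{for some }s,t\geq0.
\]
The line through $(1,1)$ is not the kernel of a diagonal matrix, so $s$ or $t$ is zero. Interchanging the basis vectors if necessary, we get $s=0$.
\end{proof}

\subsection{The condition on units}

\begin{prop}
\label{prp:criterion}
A suborder $\cG\subseteq\cH$ of index $\fn$ is perceptive if and only if it is standard and $[\cH^1:\cG^1]\geq\psi(\fn)$. In that case $[\cH^1:\cG^1]=\psi(\fn)$ and $\hH^\times=\cH^1\hG^\times$.
\end{prop}
\begin{proof}
As $\cH^1$ is finite, the set $\cH^1\hG$ is closed in $\hH$. It meets the dense subset $\cH$ in $\cH^1\cG$. So $\cG$ is perceptive if and only if $\hH=\cH^1\hG$. Since $\hG\cap\hH^\times=\hG^\times$, this equality is equivalent to the pair of equalities
\[
    \hH=\hH^\times\hG\qquad\text{and}\qquad\hH^\times=\cH^1\hG^\times.
\]
By Lemma~\ref{lem:local}, the first says that $\cG$ is standard. The second says that the injection $\cH^1/\cG^1\to\hH^\times/\hG^\times$ is onto, and for standard $\cG$ the target has $\psi(\fn)$ elements by \eqref{eq:units}.
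\end{proof}

\begin{cor}
\label{cor:conjugate}
Let $\cG$ be perceptive of index $\fn$, and suppose that $\fp^2\nmid\fn$ for all $\fp\mid\fD$. Then every standard suborder $\cG'$ of index $\fn$ is conjugate to $\cG$ by an element of $\cH^1$.
\end{cor}
\begin{proof}
For $\fp\mid\fD$, the orders $\cE_0=\cH_\fp$ and $\cE_1=R_\fp+P$ do not depend on $\Pi$. For $\fp\nmid\fD$, the order $\cE_e$ is unique up to conjugation by $\cH_\fp^\times$. Thus $\hG'=\bu\hG\bu^{-1}$ for some $\bu\in\hH^\times=\cH^1\hG^\times$, and we may take $\bu\in\cH^1$.
\end{proof}

\section{Listing the perceptive suborders}
\label{sec:list}

We now apply the criterion to the orders of Table~\ref{tab:maximal}. Let us say that an ideal $\fn\neq R$ \emph{occurs} if it is the index of a perceptive suborder of $\cH$, and that it is a \emph{candidate} if $\psi(\fn)\mid w$. Since $\pm1\in\cG^1$, Proposition~\ref{prp:criterion} shows that only candidates can occur.

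\subsection{The candidates}

We read off $w$ from \eqref{eq:mass}. A prime factor of a candidate has $q+1\mid w$. We therefore list these primes, and keep those products of them that satisfy $\psi(\fn)\mid w$. The result is Table~\ref{tab:candidates}; the division of the candidates into two columns will be justified in the next subsection.

\begin{table}[ht]
\small
\[
\begin{array}{r|r|r|l|l|r}
d_K & \Nm(\fD) & w & \text{candidates that occur} & \text{the others} & \text{number occurring}\\ \hline
1 & 2 & 12 & [2^*],\ [3],\ [5],\ [11], & & 8\\
  &   &    & [2^*]^2,\ [2^*]^3,\ [3]^2,\ [2^*][3] & & \\
1 & 3 & 6 & [2],\ [2]^2 & [5] & 2\\
1 & 5 & 3 & [2] & & 1\\
5 & 1 & 60 & [4],\ [5],\ [9],\ [11]_2,\ [19]_2,\ [29]_2, & [5][9] & 16\\
  &   &    & [59]_2,\ [4]^2,\ [5]^2,\ [4][5],\ [4][11]_2 & & \\
5 & 20 & 5 & [4^*] & & 1\\
8 & 1 & 24 & [2],\ [7]_2,\ [23]_2, & & 10\\
  &   &    & [2]^2,\ [2]^3,\ [2]^4,\ [2][7]_2 & & \\
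8 & 18 & 3 & [2^*] & & 1\\
13 & 1 & 12 & [3]_2,\ [3]^2_2 & & 4\\
17 & 1 & 6 & [2]_2,\ [2]^2_2 & & 4\\
49 & 7 & 14 & & [13]_3 & 0\\
81 & 3 & 18 & [8] & [17]_3 & 1\\
148 & 2 & 12 & [2^*],\ [5] & [2^*]^2,\ [2^*]^3 & 2\\
148 & 5 & 3 & [2] & & 1\\
316 & 2 & 3 & [2^*],\ [2] & & 2\\
725 & 1 & 60 & [11]_2,\ [19]_2,\ [29] & & 5\\
1957 & 1 & 12 & [3],\ [3]^2 & & 2\\
2777 & 1 & 6 & [2],\ [2]^2 & & 2\\ \hline
\multicolumn{5}{r|}{\text{total}} & 62
\end{array}
\]
\caption{All candidates. The symbol $[q]$ is a prime of norm $q$, starred if it divides $\fD$. A subscript is the number of choices for that prime.}
\label{tab:candidates}
\end{table}

Here are the details needed to check the primes. For $d_K\leq81$ the field is $\Q$, a quadratic field, or the real subfield of the $7$th or $9$th cyclotomic field, and the usual splitting laws apply. For the other fields with $w\geq3$, the polynomials of Table~\ref{tab:maximal} have the following roots modulo the relevant primes.
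\begin{itemize}
\item $d_K=148$: the root $1$ modulo $2$ and $3$ modulo $5$; none modulo $3$, $11$.
\item $d_K=169$ and $24217$: none modulo $2$.
\item $d_K=316$: the roots $0,1$ modulo $2$.
\item $d_K=725$: the roots $6,9$ modulo $11$, the roots $7,8$ modulo $19$, and $12$ modulo $29$; none modulo $5$, $59$. The polynomial is irreducible modulo $2$ and $3$.
\item $d_K=1957$: the root $1$ modulo $3$; none modulo $2$, $5$, $11$.
\item $d_K=2777$: the root $0$ modulo $2$; none modulo $5$.
\end{itemize}
The maximal orders missing from Table~\ref{tab:candidates} have no prime with $q+1\mid w$. They are those with $w\leq2$ and those with $(d_K,w)=(8,4)$, $(49,12)$, $(49,7)$, $(49,3)$, $(169,3)$ or $(24217,3)$.

\subsection{Deciding which candidates occur}

For a standard suborder $\cG$ of index $\fn$, put $g:=\frac12\#\cG^1$. Then $g\mid w$, and by Proposition~\ref{prp:criterion},
\begin{equation}\label{eq:test}
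    \cG\text{ is perceptive}\iff g\leq w/\psi(\fn).
\end{equation}
Since $\cA$ is a division algebra, $-1$ is the only element of order $2$ in $\cH^1$. So $g$ is even if and only if $\cG^1$ has an element of order $4$. Such an element has reduced trace $0$, while an element of order $8$ has reduced trace $\pm\sqrt2$.

\begin{lemma}
\label{lem:reduction}
Let $\cG$ be standard of index $\fn$, and let $\fp^e\mid\fn$ with $e\geq1$.
\begin{enumerate}
\item Every subgroup of $\cG^1$ of order prime to $q$ embeds in $(R/\fp)^\times$. In particular, the part of $2g$ that is prime to $q$ divides $q-1$.
\item If $\fp\nmid\fD$ and $\bu\in\cG^1$, then $X^2-\trd(\bu)X+1$ has a root in $R/\fp^e$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\fp\nmid\fD$, the upper left entry gives an $R$-algebra homomorphism $\cG\to R/\fp^e$, which proves (ii). If $\fp\mid\fD$, reduction modulo $P$ maps $\cG$ to $R/\fp$. So in both cases there is a homomorphism $\chi:\cG\to R/\fp$. An element $\bu\in\cG^1$ of prime order $\ell$ satisfies $1+\bu+\dots+\bu^{\ell-1}=0$, so $\chi(\bu)=1$ forces $\ell\in\fp$. This proves the first claim of (i), and the second follows by applying it to Sylow subgroups.
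\end{proof}

\begin{prop}
\label{prp:occur}
The ideals that occur are those indicated in Table~\ref{tab:candidates}. Each is the index of exactly one perceptive suborder of $\cH$ up to isomorphism.
\end{prop}
\begin{proof}
The candidates $[2^*]^2$ and $[2^*]^3$ are treated in Step~4. For all the others, uniqueness follows from Corollary~\ref{cor:conjugate}. If $\fn$ occurs, then so does each divisor $\fn'\neq R$ of $\fn$, because a standard order of index $\fn$ lies in one of index $\fn'$, and perceptivity passes to intermediate orders. For existence it is therefore enough to treat the ideals in each row that are maximal under divisibility among those claimed to occur.

\emph{Step 1: squarefree indices.} Let $\cG$ be any standard suborder of the index shown below, where stars are omitted as they play no role. Lemma~\ref{lem:reduction}(i) and $g\mid w$ give the last row of each table.
\[
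\begin{array}{c|c|c|cccc|c|cc}
w & 3 & 5 & 12 & 12 & 12 & 12 & 18 & 24 & 24\\
\fn & [2] & [4] & [2] & [5] & [11] & [2][3] & [8] & [23] & [2][7]\\ \hline
g\text{ divides} & 1 & 1 & 4 & 2 & 1 & 1 & 2 & 1 & 1
\end{array}
\]
\[
\begin{array}{c|ccccccc}
w & 60 & 60 & 60 & 60 & 60 & 60 & 60\\
\fn & [9] & [11] & [19] & [29] & [59] & [4][5] & [4][11]\\ \hline
g\text{ divides} & 6 & 5 & 3 & 2 & 1 & 2 & 1
\end{array}
\]
For $\fn=[9]$ we have also used that a Sylow $2$-subgroup of $\cG^1$ is cyclic by the same lemma, and so has order at most $4$ because $\sqrt2\notin\Q(\sqrt5)$. In every column the last entry equals $w/\psi(\fn)$, so $\cG$ is perceptive by \eqref{eq:test}.

\emph{Step 2: powers of primes not dividing $\fD$.} Write $\varphi=\frac{1+\sqrt5}2$. There are five cases. In the first two, the prime does not divide $d_K$, which identifies $R/\fn$.
\[
\begin{array}{c|ccccc}
w & 6 & 12 & 24 & 60 & 60\\
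\fn & [2]^2 & [3]^2 & [2]^4 & [4]^2 & [5]^2\\
R/\fn & \Z/4 & \Z/9 & \Z[\sqrt2]/4 & \Z[\varphi]/4 & \Z[\varphi]/5\\ \hline
\text{by Lemma~\ref{lem:reduction}(i), $g$ divides} & 2 & 3 & 8 & 12 & 10\\
\ell & 2 & 3 & 2 & 2 & 5\\
w/\psi(\fn) & 1 & 1 & 1 & 3 & 2
\end{array}
\]
By \eqref{eq:test}, it suffices to show that the prime $\ell$ in the table does not divide $g$. Suppose that it does, and apply Lemma~\ref{lem:reduction}(ii).

If $\ell=2$, an element of order $4$ makes $-1$ a square in $R/\fn$. In $\Z/4$ and $\Z[\varphi]/4$, a square root of $-1$ would be $1$ modulo $2$, and so would have square $1$. In $\Z[\sqrt2]/4$, the equation $a^2+2b^2+2ab\sqrt2=-1$ would need $a$ and $b$ odd and $ab$ even. Both are impossible.

If $\ell=3$ or $5$, let $t$ be the reduced trace of an element of order $\ell$. Then $t^2-4$ is a square modulo $\fn=\fp^2$. But $t^2-4$ equals $-3$, respectively $\frac{-5\pm\sqrt5}2$, and so has valuation $1$ at $\fp$, a contradiction.

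\emph{Step 3: squarefree candidates that do not occur.} These are $[5]$, $[5][9]$, $[13]$ and $[17]$, with $w=6$, $60$, $14$ and $18$. In each case $\psi(\fn)=w$ is even, and every $\fp\mid\fn$ satisfies $\fp\nmid\fD$ and $q\equiv1\pmod4$. Take $\bu\in\cH^1$ of order $4$. Its characteristic polynomial $X^2+1$ splits modulo every $\fp\mid\fn$, so $\bu$ is upper triangular modulo $\fp$ in some basis of $R_\fp^2$. Hence $\bu$ lies in a standard suborder of index $\fn$. That suborder has $g\geq2$ and is not perceptive. By Corollary~\ref{cor:conjugate}, no suborder of index $\fn$ is perceptive.

\emph{Step 4: the candidates $[2^*]^2$ and $[2^*]^3$.} Here $\fD=\fp$ has norm $2$, and $w=12$. By \eqref{eq:test}, perceptivity means $g\leq2$ for index $\fp^2$ and $g=1$ for index $\fp^3$.

If $d_K=148$, then $2R=\fp^3$. As $\sqrt2\notin K$, each element $\bu$ of a Sylow $2$-subgroup of $\cH^1$ has reduced trace $0$ or $\pm2$. Thus $\nrd(\bu-1)=2-\trd(\bu)\in\fp^3$, that is, $\bu\in1+P^3$. So every standard suborder of index $\fp^2$ or $\fp^3$ contains this subgroup of order $8$, and is not perceptive.

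If $K=\Q$, we may take $\cH$ to be the Hurwitz order, and we write $P$ also for its ideal $(1+\bi)\cH$, so that $P^2=2\cH$. Consider the $24$ elements $\pm\mathbf a\pm\mathbf b$ of reduced norm $2$, where $\mathbf a\neq\mathbf b$ are taken from $1,\bi,\bj,\bk$. If $\bx\neq\pm\by$ are two of them, then $0<\nrd(\bx-\by)<8$, so $\bx\not\equiv\by\pmod{P^3}$. They therefore represent all $16-4=12$ classes of uniformizers modulo $P^3$. Hence for $e\leq3$, each standard suborder of index $2^e$ is $\Z+\Z\bx+P^e$ for one of these $\bx$. The rotations of the cube with vertices $\pm\bi\pm\bj\pm\bk$ are automorphisms of $\cH$. Using them and a change of sign, we may assume that $\bx=1+\bj$ or $\bx=\bi+\bk$.

For $e=3$, the first choice gives an order that contains $\bj$ and so is not perceptive. The second gives $\Z\oplus2\Z\bi\oplus2\Z\bj\oplus\Z(\bi+\bk)$, which has $g=1$ and is perceptive. For $e=2$, the two choices give the same order, since $1+\bj-\bi-\bk\in2\cH$. It contains the perceptive order just found, so it is perceptive as well.
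\end{proof}

\begin{thm}
\label{thm:list}
Up to isomorphism, exactly $111$ orders are perceptive in a maximal order of class number $1$.
\end{thm}
\begin{proof}
An isomorphism of orders preserves the algebra and the reduced discriminant $\fD\fn$, so it preserves $\fD$ and $\fn$. In each of the $49$ algebras of Theorem~\ref{thm:maximal} the maximal orders are conjugate, so we need only consider suborders of one of them. By Proposition~\ref{prp:occur}, the isomorphism classes are those of the $49$ maximal orders and one for each of the $62$ ideals that occur.
\end{proof}

\begin{rem}
The count can be checked against the literature. Of the $111$ orders, $103$ have $\fn$ prime to $\fD$ and are thus Eichler orders. Identifying Galois conjugates leaves $74$ of them, which is the number of definite Eichler orders of class number $1$ in \cite[Proposition~8.1]{kirschmer-voight}.
\end{rem}

\section{Counting representations}
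\label{sec:count}

This section does not depend on the classification. We fix a perceptive suborder $\cG\subseteq\cH$ of index $\fn$, possibly $\cH$ itself, and a totally positive $\alpha\in R$. We write $r_\cG(\alpha)$ for the number of elements of $\cG$ of reduced norm $\alpha$.

\subsection{A single formula}

For a prime $\fp$, put $e:=v_\fp(\fn)$ and $m:=v_\fp(\alpha)$, and for $j\geq0$ let
\[
    \nu_\fp(j):=\frac{\psi(\fp^e)}{\psi(\fp^{\max(e-j,0)})}=
    \begin{cases}q^j,& j<e,\\ \psi(\fp^e),& j\geq e.\end{cases}
\]

\begin{thm}
\label{thm:formula}
We have
\[
    r_\cG(\alpha)=\#\cG^1\prod_\fp a_\fp,\qquad\text{where}\quad
    a_\fp=\begin{cases}\sum_{j=0}^m\nu_\fp(j)\,q^{m-j},&\fp\nmid\fD,\\ \nu_\fp(m),&\fp\mid\fD.\end{cases}
\]
Equivalently, \eqref{eq:main} holds. In particular $r_\cG(\alpha)>0$, so the norm form of $\cG$ is universal.
\end{thm}
\begin{proof}
For $\bx\in\cH_\fp$ of nonzero reduced norm, let $c_\fp(\bx)$ be the number of cosets $\cG_\fp^\times\bu$ in $\cH_\fp^\times$ with $\bu\bx\in\cG_\fp$. It depends only on the left ideal $\cH_\fp\bx$. By Proposition~\ref{prp:criterion}, after taking inverses, the map $\cG^1\backslash\cH^1\to\prod_\fp\cG_\fp^\times\backslash\cH_\fp^\times$ is a bijection. Hence every nonzero $\bx\in\cH$ satisfies
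\begin{equation}\label{eq:orbit}
    \#(\cH^1\bx\cap\cG)=\#\cG^1\prod_\fp c_\fp(\bx).
\end{equation}

Left ideals of $\cH$ are principal and totally positive units of $R$ are squares. So each left ideal of reduced norm $\alpha R$ has a generator of reduced norm $\alpha$, and such generators form one orbit $\cH^1\bx$. These ideals correspond in turn to the families of principal left ideals of the $\cH_\fp$ with reduced norms $\fp^{v_\fp(\alpha)}$. Summing \eqref{eq:orbit} over the orbits, we see that it remains to prove that $a_\fp$ is the sum of $c_\fp(\bx)$ over the ideals $\cH_\fp\bx$ of reduced norm $\fp^m$.

Write $\cG_\fp=\cE_e$ as in Definition~\ref{def:standard}. If $\fp\nmid\fD$, let $\varpi$ be a prime element of $R_\fp$. By the Hermite normal form, the ideals in question are generated, once each, by
\[
    \bx=\begin{pmatrix}\varpi^j&b\\0&\varpi^{m-j}\end{pmatrix},\qquad 0\leq j\leq m,\quad b\text{ modulo }\varpi^{m-j}.
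\]
There are $q^{m-j}$ of these for each $j$, and the lower left entry of $\bu\bx$ is $\varpi^j$ times that of $\bu$. If $\fp\mid\fD$, there is one ideal, generated by $\bx=\Pi^j$ with $j=m$, and we use \eqref{eq:basis}. In both cases $\bu\bx\in\cE_e$ if and only if $\bu\in\cE_{\max(e-j,0)}$. By \eqref{eq:units},
\[
    c_\fp(\bx)=[\cE_{\max(e-j,0)}^\times:\cE_e^\times]=\nu_\fp(j),
\]
and the sum is $a_\fp$.

To obtain \eqref{eq:main}, expand the product, put $\fb=\prod_\fp\fp^{j}$ and $\fa=\prod_\fp\fp^{m-j}$ in each term, and use $\#\cG^1\cdot\psi(\fn)=\#\cH^1$.
\end{proof}

\begin{example}
The Lipschitz order is the standard suborder of index $2$ in the Hurwitz order, so $\fn=\fD=2\Z$ and $\#\cH^1=24$. Every denominator in \eqref{eq:main} is $3$ if $\alpha$ is odd and $1$ if $\alpha$ is even. Thus $r_\cG(\alpha)$ is $8$, respectively $24$, times the sum of the odd divisors of $\alpha$. This is Jacobi's theorem.
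\end{example}

\subsection{The ten special cases}
\label{sub:compare}

In \cite{dolezalek} the \emph{kind} of an order is the factorization of $\fn$, with the letter $\fp$ for primes that divide $\fD$ and $\fq$ for the others. In Theorem~\ref{thm:formula}, the primes not dividing $\fn$ contribute together the sum of $\Nm(\fa)$ over the divisors $\fa$ of $\alpha R$ prime to $\fD\fn$. For $\fn=R$ this is the formula for maximal orders in \cite[Subsection~2.4]{dolezalek}. The other nine formulas, in \cite[Subsection~3.5]{dolezalek}, come from the factors at the primes dividing $\fn$.
\begin{itemize}
\item At a prime $\fq\mid\fn$ that does not divide $\fD$, the factor is
\[
    a_\fq=\begin{cases}(m+1)q^m,& m<e,\\ 2(q^{e-1}+\dots+q^m)+(e-1)q^m-q^{e-1},& m\geq e.\end{cases}
\]
Taking $e=1,2,3,4$ gives the kinds $\fq$, $\fq^2$, $\fq^3$, $\fq^4$.
\item At a prime $\fp\mid\fn$ that divides $\fD$, the factor is $q^m$ for $m<e$ and $q^e+q^{e-1}$ for $m\geq e$. Taking $e=1,2,3$ gives the kinds $\fp$, $\fp^2$, $\fp^3$.
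\item A product of two factors with $e=1$ gives the kinds $\fq_1\fq_2$ and $\fp\fq$.
\end{itemize}
For the kinds $\fp^3$, $\fq^3$, $\fq^4$, the constant $\#\cG^1=2w/\psi(\fn)$ is $2$, $4$, $2$, as stated there. Table~\ref{tab:candidates} shows that no further kind occurs. It contains $36$ orders of the kind $\fq$, eleven of the kind $\fq^2$, five each of the kinds $\fp$ and $\fq_1\fq_2$, and one of each of the remaining five kinds, in agreement with \cite[Proposition~3.20]{dolezalek}.

\begin{rem}
It is observed in \cite{dolezalek}, from the computed list, that all $111$ orders have class number $1$, and that for prime power index the intermediate orders form a chain. It is asked there whether these are coincidences. We did not need either fact, but both follow from Section~\ref{sec:local}. For the first, the group of finite ideles of $\cA$ equals $\cA^\times\hH^\times=\cA^\times\cH^1\hG^\times=\cA^\times\hG^\times$, so every locally principal right ideal of $\cG$ is principal. For the second, $\cH_\fp/\cE_e$ is a cyclic module over the discrete valuation ring $R_\fp$ or $S$, so the orders between $\cE_e$ and $\cH_\fp$ are just $\cE_e\subset\dots\subset\cE_0$.
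\end{rem}

\begin{thebibliography}{9}

\bibitem{brzezinski}
J. Brzezinski, \emph{On traces of the Brandt--Eichler matrices}, J. Th\'eor. Nombres Bordeaux \textbf{10} (1998), 273--285.

\bibitem{dolezalek}
M. Dole\v{z}\'alek, \emph{Generalizing Hurwitz's quaternionic proof of Lagrange's and Jacobi's four-square theorems}, arXiv:2409.16970 (2024).

\bibitem{hijikata}
H. Hijikata, \emph{Explicit formula of the traces of Hecke operators for $\Gamma_0(N)$}, J. Math. Soc. Japan \textbf{26} (1974), 56--82.

\bibitem{hps}
H. Hijikata, A. Pizer and T. Shemanske, \emph{Orders in quaternion algebras}, J. Reine Angew. Math. \textbf{394} (1989), 59--106.

\bibitem{hurwitz}
A. Hurwitz, \emph{Vorlesungen \"uber die Zahlentheorie der Quaternionen}, Springer, Berlin, 1919.

\bibitem{kirschmer-lorch}
M. Kirschmer and D. Lorch, \emph{Ternary quadratic forms over number fields with small class number}, J. Number Theory \textbf{161} (2016), 343--361.

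\bibitem{kirschmer-voight}
M. Kirschmer and J. Voight, \emph{Algorithmic enumeration of ideal classes for quaternion orders}, SIAM J. Comput. \textbf{39} (2010), 1714--1747; corrigendum, ibid. \textbf{41} (2012), 714; arXiv:0808.3833.

\bibitem{pacetti-sirolli}
A. Pacetti and N. Sirolli, \emph{Computing ideal classes representatives in quaternion algebras}, Math. Comp. \textbf{83} (2014), 2479--2507.

\bibitem{voight}
J. Voight, \emph{Quaternion algebras}, Graduate Texts in Mathematics 288, Springer, Cham, 2021.

\end{thebibliography}

\end{document}
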